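\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the number of frequency hypercubes\\ and related orthogonal arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By rebuilding an array face after face from its local equations, we show that for every even $q\ge4$ and any fixed frequencies of two or more symbols, the number of frequency $n$-cubes of order $q$ is $\exp((q/2)^{n+o(n)})$. The growth rate was open already for the binary cubes F$^n(4;2,2)$. The upper bound also holds for odd $q$, and for the orthogonal arrays OA$(\lambda q^{n-r},n,q,n-r)$ with fixed $\lambda$ and $r$.

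These bounds follow from a general theorem. If a real linear code of length $q$ has minimum distance $d$, then, whatever its dimension, its $n$th tensor power has at most $\exp((q/d)^ne^{o(n)})$ words over a fixed finite set of real numbers.
\end{abstract}

\section{Introduction}

How many orthogonal arrays have given parameters? If the strength is small compared with the number of factors, the arrays behave like random objects and can be counted asymptotically \cite{CGGMR,KLP}. At the other extreme, the strength is close to the number of factors, the arrays are rigid, and much less is known. The basic objects in this range are frequency hypercubes.

A frequency $n$-cube F$^n(q;\lambda_0,\ldots,\lambda_{k-1})$ is an $n$-dimensional array of side $q=\lambda_0+\dots+\lambda_{k-1}$ in which the symbol $j$ occurs $\lambda_j$ times in every line. Equivalently, it is an equitable partition of the Hamming graph $H(n,q)$ into orthogonal arrays of strength $n-1$. With a few small exceptions, the number $N(n)$ of such cubes is doubly exponential in $n$. The problem is to find its \emph{growth rate}, the limit of $(\ln N(n))^{1/n}$.

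A cube is determined by a corner of side $q-1$, so the rate is at most $q-1$. For even $q$, switching gives the lower bound $q/2$. Shi, Wang, Li, and Krotov \cite{SWLK} studied the smallest open case F$^n(4;2,2)$ and lowered the upper bound from $3$ to $25^{1/3}\approx2.92$. Krotov and Potapov \cite{KP:freq} replaced $q-1$ by a slightly smaller constant in general. Both papers construct testing sets, that is, sets of positions on which any two cubes differ. For Latin hypercubes (all $\lambda_j=1$), the rate is at most $q-2$ \cite{PK:number}, and for $q=4$ the asymptotics of $N(n)$ itself is known \cite{PK:four}. The general problem does not reduce to the Latin one, since a frequency hypercube need not come from a Latin hypercube by merging symbols \cite{KP:split,SWLK}.

We solve the problem for all even $q\ge4$ and all frequencies: the rate is $q/2$ (Theorem~\ref{th:freq}). For odd $q$ we prove the same upper bound, but we do not determine the rate. Table~\ref{t:1} compares the bounds.

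\begin{table}[ht]
\centering
\begin{tabular}{llll}
objects & lower bound & earlier upper bound & this paper\\ \hline
F$^n(4;2,2)$ & $2$ & $25^{1/3}$ \ \cite{SWLK} & $2$\\
frequency cubes, even $q\ge4$ & $q/2$ & $<q-1$ \ \cite{KP:freq} & $q/2$\\
frequency cubes, odd $q\ge5$ & $\frac12\sqrt{(q-1)(q-3)}$ & $<q-1$ \ \cite{KP:freq} & $q/2$\\
Latin bitrades of order $3$ & $1$ & $<2$ \ \cite{KP:bitrades} & $3/2$\\ \hline
\end{tabular}
\caption{Bounds on the growth rate}
\label{t:1}
\end{table}

The proof uses only that the entries lie in a finite set of real numbers and that all lines satisfy the same linear equations. If the solution space of the homogeneous equations has minimum distance $d$, then the rate is at most $q/d$ (Theorem~\ref{th:main}). So the result also covers orthogonal arrays with repeated runs, bounded integer tables with prescribed line sums, and certain equitable partitions of Cartesian powers of graphs. Over a finite field the statement is false: the $n$th tensor power of the binary even-weight code has $2^{(q-1)^n}$ words.

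Our argument has some resemblance to the method by which Krotov \cite{Kro:OA} classified the OA$(1536,13,2,7)$. He views the array as a cell of an equitable partition, singles out one coordinate, and extends a partial array in stages using the local equations, until the remaining values are forced. We apply an extension process to a random array and measure the information it needs. One difference is that we fill in not only the forced values but also the highly predictable ones. Entropy bounds based on a random order go back to Radhakrishnan \cite{Rad} and, for Latin hypercubes, to Linial and Luria \cite{LL}. We count small eigenvalues by a trace, as Arora, Barak, and Steurer do \cite{ABS}, and we add side information repeatedly in the spirit of the entropy proof of the regularity lemma \cite{Tao}.

Section~\ref{s:def} fixes the terminology, and Section~\ref{s:conn} relates the objects to be counted. The extension process is analyzed in Section~\ref{s:rec}. The enumeration theorems are in Section~\ref{s:res}, and the matching constructions are in Section~\ref{s:constr}. We finish with some open questions.

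\section{Definitions}\label{s:def}

\begin{definition}[Hamming graphs and related concepts]
Let $Q=\{0,\ldots,q-1\}$. The \emph{Hamming graph} $H(n,q)$ has vertex set $Q^n$, and its edges join words that differ in one coordinate. An \emph{$r$-face} is a subset of $Q^n$ obtained by fixing $n-r$ coordinates. A \emph{line} is a $1$-face, and its free coordinate is its \emph{direction}. The restriction of a real function to a line is regarded as a vector in $\R^q$.
\end{definition}

\begin{definition}[orthogonal arrays and frequency hypercubes]
An \emph{orthogonal array} OA$(\lambda q^t,n,q,t)$, of \emph{strength} $t$ and \emph{index} $\lambda$, is a multiset in $Q^n$ with exactly $\lambda$ elements in every $(n-t)$-face. It is \emph{simple} if it has no repeated elements. For positive integers $\lambda_0,\ldots,\lambda_{k-1}$ with sum $q$, where $k\ge2$, a \emph{frequency $n$-cube} F$^n(q;\lambda_0,\ldots,\lambda_{k-1})$ is a function $Q^n\to\{0,\ldots,k-1\}$ that takes each value $j$ exactly $\lambda_j$ times on every line.
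\end{definition}

\begin{definition}[equitable partitions]
A partition of the vertices of a graph into nonempty cells $C_0,\ldots,C_{k-1}$ is \emph{equitable} if the number $s_{ij}$ of neighbors in $C_j$ of a vertex from $C_i$ depends only on $i$ and $j$. The matrix $(s_{ij})$ is the \emph{quotient matrix}. Its second largest eigenvalue is called the \emph{second eigenvalue} of the partition.
\end{definition}

\begin{definition}[coherent families]
Let $L$ be a nonzero subspace of $\R^q$. Its \emph{minimum distance} $d$ is the least number of nonzero entries in a nonzero vector of $L$. A family of real functions on $Q^n$ is \emph{$L$-coherent} if the difference of any two members, restricted to any line, belongs to $L$. In other words, the family lies in one coset of $L^{\otimes n}$. By $L_0$ we denote the space of vectors with zero sum; it has $d=2$.
\end{definition}

\begin{definition}[entropy and related concepts]
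All probability spaces are finite. Entropy $H$, mutual information $I$, and relative entropy $D$ are taken with natural logarithms; see \cite{CT} for their basic properties. A random variable $W'$ \emph{refines} $W$ if $W$ is a function of $W'$.
\end{definition}

We will use two standard inequalities for distributions $P^*$, $P$ and an event $B$:
\begin{align}
P^*(B)\ln\frac1{P(B)}&\le D(P^*\|P)+\ln2, \label{eq:event}\\
\sum_{z}\Big(\sqrt{P^*(z)}-\sqrt{P(z)}\Big)^2&\le D(P^*\|P). \label{eq:hell}
\end{align}
The first follows from the data-processing inequality for the indicator of $B$. The second follows from Jensen's inequality $D(P^*\|P)\ge-2\ln\sum_z\sqrt{P^*(z)P(z)}$.

\section{Connections between frequency hypercubes, orthogonal arrays, and equitable partitions}\label{s:conn}

\begin{pro}[see {\cite[Proposition~1]{Kro:OA}}]\label{p:eq}
If an equitable partition of $H(n,q)$ has second eigenvalue $\theta$, then its cells are simple orthogonal arrays of strength $(n(q-1)-\theta)/q-1$.
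\end{pro}

The level sets of a frequency $n$-cube form an equitable partition with $s_{ij}=n\lambda_j$ for $i\ne j$ and $s_{jj}=n(\lambda_j-1)$. Its second eigenvalue is $-n$, the smallest eigenvalue of $H(n,q)$. Conversely, by Proposition~\ref{p:eq}, every equitable partition with second eigenvalue $-n$ is a frequency cube. The cubes with given frequencies have the same line sums, so they form an $L_0$-coherent family. A similar fact holds for powers of other graphs.

\begin{pro}\label{p:power}
Let $\Gamma$ be a regular graph of positive degree on $Q$, let $\theta$ be its smallest eigenvalue, and let $L$ be the corresponding eigenspace. Fix a $2\times2$ quotient matrix with second eigenvalue $n\theta$. For the equitable partitions of the Cartesian power $\Gamma^n$ with this matrix, the characteristic functions of $C_0$ form an $L$-coherent family.
\end{pro}
\begin{proof}
The characteristic function minus the constant $s_{10}/(s_{01}+s_{10})$ is an eigenfunction with eigenvalue $n\theta$. The adjacency operator of $\Gamma^n$ is $T_1+\dots+T_n$, where $T_i$ acts in direction $i$. Each $T_i-\theta$ is positive semidefinite, so the eigenfunction is annihilated by all of them. Hence its restriction to every line is in $L$.
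\end{proof}

\begin{remark}\label{r:forced}
Forced values alone do not give the bound $q/2$. Let $q$ be even, and consider the frequency cube $f(x)=x_1+\dots+x_n\bmod2$. Order the symbols in each coordinate at random, and read $f$ lexicographically. Suppose that every $x_i$ precedes some symbol $y_i$ of the other parity. Inverting $f$ on $\prod_i\{x_i,y_i\}$ gives another frequency cube, which first differs from $f$ at $x$. So, on average, at least $(q^2/(q+2))^n$ values are not forced by the earlier ones.
\end{remark}

\section{Reconstruction of a random array}\label{s:rec}

In this section we fix a subspace $L\subset\R^q$ with minimum distance $d\ge2$, a finite set $A\subset\R$ whose distinct elements differ by at least $1$, and a number $\varepsilon\in(0,1)$. A \emph{constant} is a number that depends only on $L$, $A$, and $\varepsilon$.

A \emph{random array of dimension $n$} is a random element $F$, with an arbitrary distribution, of an $L$-coherent family of functions $Q^{n+1}\to A$. The last coordinate plays a special role. For $x\in Q^n$ and $j\in Q$, we write $F_j(x)=F(x,j)$, and we call
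$$F(x)=(F_0(x),\ldots,F_{q-1}(x))$$
the \emph{column} at the \emph{position} $x$. Conditioning on an event gives a random array again. So does restricting the positions to a face of $Q^n$.

For a random variable $W$, define the \emph{defect}
$$
\Delta(F\mid W)=H(F\mid W)-\frac{1+\varepsilon}{d}\sum_{j\in Q}H(F_j\mid W).
$$
Let $U(F\mid W)$ be the set of positions $x$ such that $F(x)$ is not determined by the observed value of $W$. This is a random set, and it can only shrink when $W$ is refined. If $W$ is trivial, we write $\Delta(F)$ and $U(F)$.

Our aim is to show that $\Delta(F)$ is not much larger than $d^{-n}|U(F)|$. This will mean that one more dimension multiplies the entropy by about $q/d$ at most. The argument has the following steps.
\begin{itemize}
\item[1.] (Section~\ref{s:pred}.) A predictable column can be revealed without decreasing the defect.
\item[2.] (Section~\ref{s:lin}.) If $b$ coordinates are ordered at random, a column is well approximated by the earlier ones, except with probability about $d^{-b}$.
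\item[3.] (Sections~\ref{s:bal} and~\ref{s:shrink}.) With a little side information, this makes a weighted size of the undetermined set fall by a factor of about $d^b$.
\item[4.] (Section~\ref{s:compl}.) We repeat this for block after block of $b$ coordinates.
\end{itemize}

We need some notation for orders. Let $\pi=(\pi_1,\ldots,\pi_b)$ be a tuple of linear orders on $Q$. It defines a lexicographic order on $Q^b$: two words are compared by $\pi_i$ in the first coordinate $i$ where they differ. For $a\in Q^b$, let $F^a$ be the restriction of $F$ to the positions that begin with $a$. Let $F^{<a}_\pi$ be the collection of all $F^{a'}$ with $a'$ preceding $a$. A \emph{random} $\pi$ is uniform and independent of $F$.

\subsection{Predictable columns}\label{s:pred}

Put $\delta=\exp(-(1+q\ln|A|)/\varepsilon)$. Given a value of $W$, call a position $x$ \emph{predictable} if some value of $F(x)$ has conditional probability at least $1-\delta$. We say that $W$ is \emph{saturated} for $F$ if $U(F\mid W)$ never contains a predictable position.

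\begin{lemma}\label{l:rules}
Let $F$ be a random array, and let $W$ and $Z$ be random variables.
\begin{itemize}
\item[\rm(a)] $\Delta(F\mid W)\le\Delta(F\mid W,Z)+H(Z)$.
\item[\rm(b)] There is a refinement $W'$ of $W$, saturated for $F$, with $\Delta(F\mid W)\le\Delta(F\mid W')$.
\item[\rm(c)] If $F$ has dimension at least $b$, then $\Delta(F)\le\sum_{a\in Q^b}\Delta(F^a\mid F^{<a}_\pi)$ for every $\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $H(F\mid W)\le H(F\mid W,Z)+H(Z)$ and $H(F_j\mid W)\ge H(F_j\mid W,Z)$.

(b) Regard $W$ as a partition of the probability space. While some part has an undetermined predictable position $x$, split this part according to the value of $Y=F(x)$. The process stops because the space is finite. It remains to check that a splitting does not decrease the defect.

Condition on the part being split. Since $Y_j=F_j(x)$ is a function of both $F_j$ and $Y$,
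$$
\Delta(F)-\Delta(F\mid Y)=H(Y)-\frac{1+\varepsilon}d\sum_jI(F_j;Y)\le H(Y)-\frac{1+\varepsilon}d\sum_jH(Y_j).
$$
Let $y$ be the most probable value of $Y$. Put $p=P(Y\ne y)$ and $p_j=P(Y_j\ne y_j)$, so that $p_j\le p\le\delta$. By the choice of $\delta$,
$$H(Y)\le p\ln(1/p)+p+pq\ln|A|\le(1+\varepsilon)\,p\ln(1/p).$$
Every other possible value of $Y$ differs from $y$ in at least $d$ entries, so $\sum_jp_j\ge dp$. Hence $\sum_jH(Y_j)\ge\sum_jp_j\ln(1/p_j)\ge dp\ln(1/p)$, and $\Delta(F)\le\Delta(F\mid Y)$.

(c) The chain rule gives $H(F)=\sum_aH(F^a\mid F^{<a}_\pi)$. Since conditioning does not increase entropy, it also gives $H(F_j)\ge\sum_aH(F^a_j\mid F^{<a}_\pi)$.
\end{proof}

\subsection{Linear prediction in a random order}\label{s:lin}

The next lemma is the step that has no analog over a finite field.

\begin{lemma}\label{l:lin}
For any $R,\beta>0$ there is an integer $s=s(L,R,\beta)$ with the following property. Let $b\ge s$, and let $v_a$, $a\in Q^b$, be vectors of norm at most $R$ in a Euclidean space. Assume that for every vector $w$, the restriction of $a\mapsto\langle v_a,w\rangle$ to every line is in $L$. Fix $a\in Q^b$. Then, for a random $\pi$, the squared distance from $v_a$ to the span of the preceding vectors exceeds $\beta$ with probability at most $(bd)^sd^{-b}$.
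\end{lemma}
\begin{proof}
By compactness, there is $c\in(0,1]$ such that in every vector of $L$, the $d$th largest absolute value of an entry is at least $c$ times the largest one. Put $s=\lceil R^4/(c\beta)^2\rceil$.

Let $S_i$ be the span of those preceding vectors $v_{a'}$ for which $a'$ differs from $a$ in one of the first $i$ coordinates. Let $w_i$ be the component of $v_a$ orthogonal to $S_i$. Both depend only on $\pi_1,\ldots,\pi_i$. We have $w_0=v_a$, and $\|w_b\|$ is the distance in question.

Suppose that $\pi_1,\ldots,\pi_{i-1}$ are chosen. Let $a(j)$ be the word $a$ with the $i$th symbol replaced by $j$. The numbers $\langle v_{a(j)},w_{i-1}\rangle$, $j\in Q$, form a vector of $L$, and the one with $j=a_i$ equals $\|w_{i-1}\|^2$. So we can choose a set $J$ of $d$ symbols, including $a_i$, such that
$$|\langle v_{a(j)},w_{i-1}\rangle|\ge c\|w_{i-1}\|^2\quad\text{for all }j\in J.$$
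Call step $i$ a \emph{success} if $a_i$ is not the first element of $J$ in the order $\pi_i$. Whatever the earlier orders are, the step fails with probability $1/d$.

After a success, $S_i$ contains $v_{a(j)}$ for some $j\in J$. The difference $w_{i-1}-w_i$ is the orthogonal projection of $w_{i-1}$ onto $S_i$, and therefore
$$\|w_{i-1}\|^2-\|w_i\|^2\ge c^2\|w_{i-1}\|^4/R^2.$$
If $\|w_b\|^2>\beta$, then every success lowers the squared norm by more than $(c\beta/R)^2$. In this case there are at most $s$ successes, which has probability at most $\binom bsd^{-(b-s)}$.
\end{proof}

\subsection{Balanced distributions}\label{s:bal}

Call a probability distribution $\mu$ on $Q^n$ \emph{balanced} if every point carries at most $1/d$ of the mass of each line through it. A mixture of balanced distributions is balanced.

Let $L^2(\mu)$ be the space of real functions on the support of $\mu$, with the inner product defined by $\mu$. Let $E_i$ be the operator of $\mu$-averaging along the lines of direction $i$. It is an orthogonal projection, so $M=\sum_{i=1}^n(1-E_i)$ is positive semidefinite. Put $\tau=\ln(d/\varepsilon)$ and $\eta=\varepsilon/\tau$.

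\begin{lemma}\label{l:rank}
If $\mu$ is balanced and supported in $V$, then $M$ has at most $|V|d^{-n}e^{2\varepsilon n}$ eigenvalues not exceeding $\eta n$, counted with multiplicity.
\end{lemma}
\begin{proof}
We have
$$e^{-\tau M}=\sum_{l\ge0}\ \sum_{i_1,\ldots,i_l}e^{-\tau n}\frac{\tau^l}{l!}\,E_{i_1}\cdots E_{i_l}.$$
The coefficients define a random sequence of directions. The numbers of occurrences of the $n$ directions in it are independent Poisson variables with mean $\tau$.

The diagonal entry of $E_{i_1}\cdots E_{i_l}$ at $x$ is the probability that the walk which resamples the coordinates $i_1,\ldots,i_l$ in turn returns to $x$. For this, the last resampling of each occurring coordinate $i$ must produce $x_i$. Given the past, this has probability at most $1/d$. So the entry is at most $d^{-|\{i_1,\ldots,i_l\}|}$, and
$$\operatorname{tr}e^{-\tau M}\le|V|\,(e^{-\tau}+1/d)^n\le|V|d^{-n}e^{\varepsilon n}.$$
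Every eigenvalue not exceeding $\eta n$ contributes at least $e^{-\varepsilon n}$ to the trace.
\end{proof}

\subsection{Shrinking the undetermined set}\label{s:shrink}

We now choose the remaining constants. Put $\xi=\sqrt\varepsilon/8$ and $\beta=\delta\xi^2/2$. Take $R>0$ with $R^2\ge q(\max A-\min A)^2$, and take $s$ from Lemma~\ref{l:lin}. Choose $b\ge s$ so large that
\begin{equation}\label{eq:b}
(1-\varepsilon)b\ln d+\ln2\le(1-\varepsilon/2)\big(b\ln d-s\ln(bd)\big).
\end{equation}
Finally, put $\rho=d^{-(1-\varepsilon)b}$ and $\Lambda=b\ln d/(\eta\xi^2)$.

Let $n\ge1$. For a random word $X\in Q^n$ with distribution $\mu$, let $X_{-i}$ denote $X$ without its $i$th symbol, and put
$$\psi(\mu)=H(X)+\frac\Lambda n\sum_{i=1}^nH(X_i\mid X_{-i}).$$
Call a set $V\subseteq Q^n$ \emph{thick} if every line that meets it does so in at least $d$ points. The uniform distribution on a nonempty thick set is balanced. For such a set, define
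$$\varphi(V)=\max\{e^{\psi(\mu)}:\ \mu\text{ is balanced and supported in }V\},$$
and let $\varphi(\emptyset)=0$. The function $\varphi$ is monotone under inclusion, and
\begin{equation}\label{eq:phi}
|V|\le\varphi(V)\le q^\Lambda|V|.
\end{equation}

For $U\subseteq Q^m\times Q^n$ and $y\in Q^m$, write $U_y=\{x\in Q^n:(y,x)\in U\}$. If $F$ is a random array of dimension $m+n$, then all the sets $U(F\mid W)_y$ are thick. Indeed, two members of a coherent family that differ somewhere on a line differ in at least $d$ of its points.

\begin{lemma}\label{l:shrink}
There is a constant $C$ with the following property. Let $F$ be a random array of dimension $m+n$, where $m\ge b$ and $n\ge1$. Let $y\in Q^m$ begin with $a\in Q^b$. For every $\pi$, let $W_\pi$ refine $F^{<a}_\pi$. Put $V=U(F)_y$ and $V_\pi=U(F\mid W_\pi)_y$, and assume that
\begin{equation}\label{eq:large}
\E\,\varphi(V_\pi)>\rho\,\varphi(V).
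\end{equation}
Then there is a random variable $Z$, the same for all $\pi$, with
$$H(Z)\le C|V|d^{-n}e^{2\varepsilon n},$$
such that for any refinements $W'_\pi$ of $(W_\pi,Z)$ that are saturated for $F^a$, the sets $V'_\pi=U(F\mid W'_\pi)_y$ satisfy
$$\E\,|V_\pi\setminus V'_\pi|\ge|V|/C.$$
Here the expectations include averaging over $\pi$.
\end{lemma}
\begin{proof}
Let $\omega$ be the outcome in the underlying probability space. Let $\zeta=(\pi,\omega)$, and let $P$ be the distribution of $\zeta$.

\emph{Step 1: a biased choice of an undetermined position.}
Put $w(\zeta)=\varphi(V_\pi)/\E\,\varphi(V_\pi)$. Since $V_\pi\subseteq V$, we have $w\le1/\rho\le d^b$. If $V_\pi\ne\emptyset$, let $\mu_\zeta$ be a distribution at which $\varphi(V_\pi)$ is attained. Define the distribution of a pair $(\zeta,X)$ by
$$P^*(\zeta,x)=P(\zeta)\,w(\zeta)\,\mu_\zeta(x),$$
with $P^*(\zeta,x)=0$ if $V_\pi=\emptyset$. All entropies involving $X$, and the expectation $\E^*$, refer to $P^*$. The distribution $\mu$ of $X$ is a mixture of the $\mu_\zeta$, so it is balanced and supported in $V$.

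Write $I_i=I(X_i;\zeta\mid X_{-i})$. By the definition of $\psi$,
$$\E^*\ln\varphi(V_\pi)=\E^*\psi(\mu_\zeta)=\psi(\mu)-I(X;\zeta)-\frac\Lambda n\sum_iI_i.$$
By \eqref{eq:large}, the left side exceeds $\E^*\ln w+\ln\rho+\ln\varphi(V)$. Also, $\E^*\ln w+I(X;\zeta)=D(P^*\|P\times\mu)$. Hence
\begin{equation}\label{eq:three}
D(P^*\|P\times\mu)+\frac\Lambda n\sum_iI_i+\big(\ln\varphi(V)-\psi(\mu)\big)<(1-\varepsilon)b\ln d.
\end{equation}
The three summands are nonnegative, so each of them is less than the right side.

\emph{Step 2: the side information.}
Let $\ell=P^*/(P\times\mu)$ be the density, and let $u=\sqrt\ell$. We write $\|\cdot\|$ for the norm of $L^2(P\times\mu)$, so that $\|u\|=1$. The operators $E_i$ and $M$, defined by $\mu$, act on the variable $x$.

We have $I_i=\E^*\ln(\ell/E_i\ell)$. This is the relative entropy of $P^*$ with respect to the distribution with density $E_i\ell$. The function $\sqrt{E_i\ell}$ is constant along direction $i$, so \eqref{eq:hell} gives
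$$I_i\ge\|u-\sqrt{E_i\ell}\|^2\ge\|u-E_iu\|^2.$$
By \eqref{eq:three} and the choice of $\Lambda$, it follows that $\langle u,Mu\rangle\le\eta\xi^2n$. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the span of the eigenfunctions of $M$ with eigenvalues at most $\eta n$. Then $\|u-\Pi u\|\le\xi$.

For fixed $\zeta$, the function $u(\zeta,\cdot)$ has norm $\sqrt{w(\zeta)}\le d^{b/2}$ in $L^2(\mu)$. The ball of this radius in the image of $\Pi$ has a $\xi$-net of at most $(1+2d^{b/2}/\xi)^{\operatorname{rank}\Pi}$ points. Let $\tilde u(\zeta,\cdot)$ be a point of the net nearest to $\Pi u(\zeta,\cdot)$. Then
$$\|u-\tilde u\|\le2\xi,\qquad\|\tilde u\|\le2.$$
Let $Z(\omega)$ be the list of the net points $\tilde u((\pi,\omega),\cdot)$ for all $(q!)^b$ tuples $\pi$. By Lemma~\ref{l:rank},
$$H(Z)\le(q!)^b\ln(1+2d^{b/2}/\xi)\cdot|V|d^{-n}e^{2\varepsilon n}.$$

\emph{Step 3: bad orders.}
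Fix $x$ and a value $z$ of $Z$, and write $y=(a,y')$. Consider the Euclidean space of $\R^q$-valued random variables under $P(\cdot\mid Z=z)$. The vectors
$$v_{a'}=F(a',y',x)-\E\big(F(a',y',x)\mid Z=z\big),\qquad a'\in Q^b,$$
have norm at most $R$. By coherence, they satisfy the hypothesis of Lemma~\ref{l:lin}. Call $(\pi,z,x)$ \emph{bad} if the squared distance from $v_a$ to the span of the preceding vectors exceeds $\beta$.

Let $B$ be the set of pairs $(\zeta,x)$ such that $(\pi,Z(\omega),x)$ is bad. Since $Z$ does not depend on $\pi$, Lemma~\ref{l:lin} gives $(P\times\mu)(B)\le(bd)^sd^{-b}$. From \eqref{eq:event}, \eqref{eq:three}, and \eqref{eq:b}, we get
$$P^*(B)\le1-\varepsilon/2.$$

\emph{Step 4: good orders.}
Let $(\pi,z,x)$ not be bad. The variable $W'_\pi$ determines $Z$ and all the preceding columns $F(a',y',x)$. So the conditional variance of $F(y,x)$ given $W'_\pi$, summed over the $q$ entries, has mean at most $\beta$ on the event $Z=z$.

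On the other hand, if $x\in V'_\pi$, then $(y,x)$ is not predictable. Two conditionally independent copies of $F(y,x)$ then differ with probability at least $\delta$, and the conditional variance is at least $\delta/2$. Therefore
$$P(x\in V'_\pi\mid Z=z)\le2\beta/\delta=\xi^2.$$
Let $S$ be the set of pairs $(\zeta,x)\notin B$ with $x\in V'_\pi$. As $\tilde u$ is a function of $(\pi,Z,x)$, we obtain $\|\tilde u\,1_S\|\le\xi\|\tilde u\|\le2\xi$. Hence
$$P^*(S)=\|u\,1_S\|^2\le(4\xi)^2=\varepsilon/4.$$
Under $P^*$ we always have $X\in V_\pi$. So the set $T=\{(\zeta,x):x\in V_\pi\setminus V'_\pi\}$ satisfies $P^*(T)\ge1-P^*(B)-P^*(S)\ge\varepsilon/4$.

\emph{Step 5: removing the bias.}
By \eqref{eq:three} and \eqref{eq:phi},
$$H(X)+\Lambda\ln q\ge\psi(\mu)\ge\ln|V|-b\ln d.$$
Let $\nu$ be the uniform distribution on $V$. Then
$$D(P^*\|P\times\nu)=D(P^*\|P\times\mu)+\ln|V|-H(X)\le2b\ln d+\Lambda\ln q.$$
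Applying \eqref{eq:event} to $T$, we find
$$\frac{\E\,|V_\pi\setminus V'_\pi|}{|V|}=(P\times\nu)(T)\ge\exp\Big(-\frac4\varepsilon\,(2b\ln d+\Lambda\ln q+\ln2)\Big).$$
The right side is a positive constant. Together with Step~2, this proves the lemma.
\end{proof}

\subsection{Completing the reconstruction}\label{s:compl}

Let $g(n)$ be the least nonnegative number such that $\Delta(F)\le g(n)|U(F)|$ for all random arrays of dimension $n$. It is finite, since $\Delta(F)\le H(F)\le|U(F)|\,q\ln|A|$.

\begin{lemma}\label{l:defect}
Let $\gamma=(de^2)^\varepsilon$. There is a constant $K$ such that $g(n)\le K(\gamma/d)^n$ for all $n$.
\end{lemma}
\begin{proof}
For $m\ge0$ and $n\ge1$, let $g(m,n)$ be the least nonnegative number such that
$$\Delta(F)\le g(m,n)\sum_{y\in Q^m}\varphi(U(F)_y)$$
for all random arrays of dimension $m+n$. By \eqref{eq:phi},
\begin{equation}\label{eq:gg}
g(0,n)\le g(n),\qquad g(m+n)\le q^\Lambda g(m,n).
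\end{equation}
We first show that for $m\ge b$,
\begin{equation}\label{eq:block}
g(m,n)\le C^2d^{-n}e^{2\varepsilon n}+\rho\,g(m-b,n).
\end{equation}

Take $F$ of dimension $m+n$, fix $a\in Q^b$, and start with $W_\pi=F^{<a}_\pi$. As long as \eqref{eq:large} holds for some $y$ beginning with $a$, take $Z$ from Lemma~\ref{l:shrink}. Then replace every $W_\pi$ by the refinement of $(W_\pi,Z)$ that Lemma~\ref{l:rules}(b) provides for $F^a$. By Lemma~\ref{l:rules}(a,b), this lowers $\Delta(F^a\mid W_\pi)$ by at most $H(Z)$.

The undetermined sets never grow, and a step for $y$ removes, on average, at least $|U(F)_y|/C$ points from a subset of $U(F)_y$. So each $y$ is used at most $C$ times. When the process stops, we apply the definition of $g(m-b,n)$ to $F^a$ conditioned on each value of $W_\pi$. For every $\pi$, this gives
$$
\Delta(F^a\mid F^{<a}_\pi)\le\sum_y\Big(C^2d^{-n}e^{2\varepsilon n}|U(F)_y|+g(m-b,n)\,\E_\omega\,\varphi\big(U(F\mid W_\pi)_y\big)\Big),
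$$
where $y$ runs over the words beginning with $a$. At this point \eqref{eq:large} fails for all such $y$. Averaging over $\pi$, summing over $a$, and using Lemma~\ref{l:rules}(c) and \eqref{eq:phi}, we get \eqref{eq:block}.

For $m$ divisible by $b$, iterating \eqref{eq:block} and using \eqref{eq:gg} gives
$$g(m+n)\le C_1\big(d^{-n}e^{2\varepsilon n}+d^{-(1-\varepsilon)m}g(n)\big)$$
with a constant $C_1$. We finish by induction on the dimension $N$. Let $m$ be the largest multiple of $b$ not exceeding $\varepsilon N$, and let $n=N-m$. There is a constant $N_0$ such that $m\ge b$ and $C_1e^{-2\varepsilon m}\le1/2$ for $N\ge N_0$. Choose $K\ge2C_1$ so that the claim holds below $N_0$. For $N\ge N_0$, the induction hypothesis gives
$$d^Ng(N)\le C_1\big(d^me^{2\varepsilon n}+d^{\varepsilon m}K\gamma^n\big)\le C_1\gamma^N\big(1+Ke^{-2\varepsilon m}\big)\le K\gamma^N.\qedhere$$
\end{proof}

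\section{Results of the enumeration}\label{s:res}

In all statements below, $n\to\infty$ and the other parameters are fixed.

\begin{theorem}\label{th:main}
Let $L$ be a subspace of $\R^q$ with minimum distance $d$, and let $A\subset\R$ be finite. Every $L$-coherent family of functions $Q^n\to A$ has at most $\exp\big((q/d)^ne^{o(n)}\big)$ members. The term $o(n)$ depends only on $L$ and $A$.
\end{theorem}
\begin{proof}
The case $d=1$ is trivial. Let $d\ge2$, rescale $A$ as in Section~\ref{s:rec}, and fix $\varepsilon\in(0,1)$. Let $h(n)$ be the logarithm of the largest size of such a family. Let $F$ be uniform on a largest family on $Q^{n+1}$. Each $F_j$ takes its values in a coherent family on $Q^n$, so $H(F_j)\le h(n)$. By Lemma~\ref{l:defect} and the inequality $1+\varepsilon\le\gamma$,
$$h(n+1)=\Delta(F)+\frac{1+\varepsilon}d\sum_jH(F_j)\le K\Big(\frac{\gamma q}d\Big)^n+\frac{\gamma q}d\,h(n).$$
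Hence $h(n)\le(\ln|A|+Kn)(\gamma q/d)^n$. It remains to note that $\gamma\to1$ as $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{th:freq}
Let $q\ge3$, and let $N(n)$ be the number of frequency cubes {\rm F}$^n(q;\lambda_0,\ldots,\lambda_{k-1})$. Then $\ln N(n)\le(q/2)^{n+o(n)}$. If $q$ is even, then
$$\ln N(n)=(q/2)^{n+o(n)}.$$
In particular, there are $2^{2^{n+o(n)}}$ cubes {\rm F}$^n(4;2,2)$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{th:main} for $L=L_0$. The lower bound is Proposition~\ref{p:switch} below.
\end{proof}

Theorem~\ref{th:main} with $L=L_0$, $q=3$, and $A=\{-1,0,1\}$ gives the bound for Latin bitrades in Table~\ref{t:1}. We next pass from lines to faces.

\begin{theorem}\label{th:oa}
Let $q\ge3$, $r\ge1$, and let $A\subset\R$ be finite. Whatever sums are prescribed for the $r$-faces, at most $\exp((q/2)^{n+o(n)})$ functions $Q^n\to A$ have these sums. In particular, this bounds the number of {\rm OA}$(\lambda q^{n-r},n,q,n-r)$, simple or not.
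\end{theorem}
\begin{proof}
For $r=1$, this is Theorem~\ref{th:main}. Let $r>1$. Summing a function along direction $i$ gives a function on $Q^{n-1}$ with values in the $q$-fold sumset of $A$ and with prescribed sums over the $(r-1)$-faces. By induction on $r$, there are at most $\exp(n(q/2)^{n+o(n)})$ possibilities for the $n$ functions so obtained. Once they are chosen, all line sums are known, and the case $r=1$ applies. For orthogonal arrays, take $A=\{0,\ldots,\lambda\}$.
\end{proof}

\begin{corollary}
Let $q\ge4$ be even and $r\ge1$. The number of equitable partitions of $H(n,q)$ with second eigenvalue at most $-n+q(r-1)$ is $\exp((q/2)^{n+o(n)})$.
\end{corollary}
\begin{proof}
By Proposition~\ref{p:eq}, each cell is a simple orthogonal array of strength $n-r$. So the number of cells and their indices are at most $q^r$, and Theorem~\ref{th:oa} gives the upper bound. Frequency cubes give the lower bound.
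\end{proof}

\begin{corollary}
Let $\Gamma$ be a regular graph of positive degree on $q$ vertices with smallest eigenvalue $\theta$. Assume that every $\theta$-eigenfunction has at least $d$ nonzero values. Then $\Gamma^n$ has at most $\exp((q/d)^ne^{o(n)})$ equitable partitions into two cells with second eigenvalue $n\theta$.
\end{corollary}
\begin{proof}
There are polynomially many quotient matrices. For each of them, apply Proposition~\ref{p:power} and Theorem~\ref{th:main}.
\end{proof}

\section{Constructions}\label{s:constr}

\subsection{Switching}

The first construction is the standard one for Latin hypercubes of even order (see, e.g., \cite{PK:number}), followed by merging symbols.

\begin{pro}\label{p:switch}
For even $q$, there are at least $2^{(q/2)^{n-1}}$ cubes {\rm F}$^n(q;\lambda_0,\ldots,\lambda_{k-1})$.
\end{pro}
\begin{proof}
Identify $Q$ with $\Z_{q/2}\times\Z_2$, and write $x_i=(u_i,v_i)$. Choose a map $\sigma:Q\to\{0,\ldots,k-1\}$ that takes each value $j$ exactly $\lambda_j$ times and has $\sigma(0,0)\ne\sigma(0,1)$. For every $h:\Z_{q/2}^n\to\Z_2$, the function
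$$\sigma\big(u_1+\dots+u_n,\ v_1+\dots+v_n+h(u_1,\ldots,u_n)\big)$$
is a frequency cube. It determines $h$ on the $(q/2)^{n-1}$ words with zero sum.
\end{proof}

\begin{remark}
For odd $q\ge5$ and $n\ge2$, the binary logarithm of the number of Latin $n$-cubes exceeds $((q-1)(q-3)/4)^{n/2}$ \cite{PK:number}. A Latin cube is determined by the $q!$ frequency cubes obtained by permuting its symbols in all ways and then merging them by a fixed map. This gives the lower bound for odd $q$ in Table~\ref{t:1}.
\end{remark}

\subsection{Arrays of large index}

If repeated runs are allowed, the constant $q/2$ is best possible for odd $q$ too.

\begin{pro}\label{p:boxes}
Let $q\ge3$ and $1<\alpha<q/2$. If $\lambda$ is large enough, then there are at least $2^{\alpha^n}$ arrays {\rm OA}$(\lambda q^{n-1},n,q,n-1)$ for all large $n$.
\end{pro}
\begin{proof}
A \emph{box} is a product of $n$ two-element subsets of $Q$. It carries an alternating $\pm1$-function, which has zero line sums when extended by zero. Take $\alpha<\alpha'<q/2$ and an integer $l$ with $q(2\alpha'/q)^l<1$. Choose $m=\lceil\alpha'^{\,n}\rceil$ boxes independently and uniformly.

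A given point lies in a given box with probability $p=(2/q)^n$. So some point lies in $l$ boxes with probability at most $q^n(mp)^l=o(1)$. The expected number of boxes whose lexicographically first point lies in another box is at most $m^2p=o(m)$. Hence we can fix the boxes so that every point lies in fewer than $l$ of them, and at least $m/2$ of them have a private point.

The subset sums of their alternating functions give at least $2^{m/2}$ distinct functions with zero line sums and absolute values below $l$. Let $\lambda\ge ql$. To each of these functions, add the constant $l$ and $\lambda-ql$ times the characteristic function of $\{x:x_1+\dots+x_n\equiv0\bmod q\}$. The results are multiplicity functions of the required arrays.
\end{proof}

\section{Conclusions and open problems}

We found the growth rate of the number of frequency hypercubes of every even order $q\ge4$. We also showed that $q/2$ is the best bound on the rate that holds for all orthogonal arrays of strength $n-r$ and fixed index.

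For odd $q\ge5$, the rate for frequency hypercubes remains open. The boxes in Proposition~\ref{p:boxes} may overlap, which is why the index has to be large, and we do not know whether $q/2$ is attained by simple arrays. For Latin bitrades of order $3$, we do not know whether the rate exceeds $1$.

We made no attempt to optimize the term $o(n)$. Is the logarithm of the number of cubes F$^n(4;2,2)$ at most $2^n$ times a polynomial in $n$?

Finally, our proof needs separate equations in each direction. A general equitable partition, such as that of the $13$-cube in \cite{Kro:OA}, satisfies only equations that involve all directions together. It would be interesting to know whether the number of all equitable partitions of $H(n,2)$ into two cells is $2^{2^{n/2+o(n)}}$.

\end{document}
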